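\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fx}{\operatorname{fx}}
\newcommand{\ag}{\operatorname{ag}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}

\title{Classification and Reconstruction from Optimally Designed Linear Features: Uncomputable Limits, and an Exact Limit in the Presence of Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the best performance attainable when a memoryless Gaussian mixture signal is classified or reconstructed from a given number of linear features per sample, and the feature kernel is designed rather than drawn at random. For a Gaussian signal, the reconstruction problem is solved by principal component analysis. We prove that for Gaussian mixtures neither problem has a computable solution.

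No algorithm, given a mixture on $\R^7$ with rational parameters and a feature rate, can approximate the smallest asymptotic mean-squared error. This holds already for log-concave mixtures arbitrarily close to white Gaussian noise. No algorithm can approximate the largest asymptotic mutual information between the features and the class labels, even when every class has identity covariance. These statements concern a single encoder and an i.i.d.\ source. They rule out every computable single-letter or variational formula for optimal linear feature extraction.

We then show that side information can remove the obstruction. If the decoder observes a side signal that reveals the class, the optimal reconstruction error has a single-letter formula at every rate. It is attained by a rotation of each sample followed by independent random kernels of unequal rates.
\end{abstract}

\section{Introduction}

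Many sensing and learning systems replace a high-dimensional signal by a few linear features, and then classify or reconstruct it with a nonlinear decoder. The Gaussian mixture model (GMM) is a standard prior for this task. It describes signals near a union of subspaces, and its optimal decoder is explicit.

Renna \emph{et al.}~\cite{Renna16} determined how many \emph{random} features are needed for a nearly low-rank GMM when the decoder also has features of a correlated side signal. They asked what changes when the features are \emph{designed}, and when the encoder also knows the side information. Behind these questions lies a basic one. Principal component analysis (PCA) gives the best linear features of a Gaussian signal. What takes its place for a mixture?

We study this question in the usual asymptotic setting of information theory. The signal is a long sequence of independent samples, such as image patches. The kernel may mix different samples, and the cost is the number of features per sample. We show that the optimum cannot be computed in general. We also show that it has a simple exact form when side information reveals the class.

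\subsection{Related Work}

Kernel design for GMMs has been approached by maximizing mutual information, both for reconstruction~\cite{Carson12} and for classification~\cite{Chen12}. This approach builds on precoding for non-Gaussian inputs~\cite{Perez10}. It yields stationarity conditions and numerical methods. The number of designed features needed in the low-noise limit is studied in~\cite{Renna14,Reboredo16}, and with side information in~\cite{Chen18}. These works treat one signal vector at a time.

For i.i.d.\ sequences, Wu and Verd\'u~\cite{Wu12} defined the distortion of the optimal linear encoder and studied its low-noise phase transition. At general rates and noise levels, exact formulas have been proved for particular random kernels, including i.i.d.\ Gaussian ones~\cite{Reeves16} and, under a high-temperature condition, rotation-invariant ones~\cite{Li22}. To our knowledge, no characterization of the optimum over all kernels was known for general mixtures.

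For jointly Gaussian signals with uncompressed side information, the conditional Karhunen--Lo\`eve transform is optimal~\cite{Gastpar06}. When the covariance depends on a state that only the decoder knows, the problem is related to analog coding with frames, where random-like frames are conjectured to be optimal~\cite{Haikin21}. Our converse for this case uses a matrix form of a conservation law for linear multiuser receivers~\cite{Tse99,Viswanath99}. The achievability proof uses standard tools from~\cite{Silverstein95,Yates95}.

Undecidability is known for network coding and conditional information inequalities~\cite{CTLi22}, for representability of matroids by subspace arrangements~\cite{Kuhne22}, and for membership in the closure of the entropic cone~\cite{Yashfe25}. Capacities of channels with memory can be uncomputable~\cite{Boche20}. Those results rely on many terminals, many random variables, or memory.

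Our source of hardness is the undecidability theorem for subgroup tests of Bowen, Chapman, Lubotzky and Vidick~\cite{BCLV,BCV}, which strengthens $\mathsf{MIP}^*=\mathsf{RE}$~\cite{Ji20}. Several other ideas in the reduction have precedents. Encoding a group law by triples is classical and is used in~\cite{Kuhne22,Yashfe25}. Auxiliary involutions appear in~\cite{BCLV}. Our rigidity lemma is a robust relative of the description of $\ell_p$ isometries~\cite{Lamperti58}. Hermite perturbations of Gaussian inputs were used in~\cite{Abbe12}.

\subsection{Contributions}

The main contributions are the following.
\begin{itemize}
\item The largest mutual information between designed linear features and the class labels is uncomputable, for mixtures on $\R^7$ with identity class covariances (Theorem~\ref{th:class}).
\item The smallest mean-squared error of reconstruction from designed linear features is uncomputable, for nearly Gaussian log-concave mixtures on $\R^7$ (Theorem~\ref{th:rec}).
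\item With class-revealing side information at the decoder, the smallest mean-squared error has a single-letter formula, and we give optimal kernels (Theorem~\ref{th:si}).
\end{itemize}
Useless side information is a special case of the model of~\cite{Renna16}. The first two results therefore show that the asymptotic design problem for that model has no general computable solution. The third solves it in a natural case, and quantifies there the value of giving the side information to the encoder.

\subsection{Organization}

Section~\ref{sec:model} defines the model and the polynomial functionals used in the analysis. Sections~\ref{sec:class} and~\ref{sec:rec} treat classification and reconstruction. Section~\ref{sec:ex} gives an example, and Section~\ref{sec:concl} concludes. The proofs are in the Appendices.

\subsection{Notation}

Logarithms are natural and $[n]=\{1,\dots,n\}$. The standard Gaussian density in any dimension is $\phi$, and $g$ denotes a standard Gaussian vector. A vector $x\in\R^{dn}$ consists of $n$ \emph{letters} $x_i\in\R^d$, and a matrix $A$ on $\R^{dn}$ has $d\times d$ blocks $A_{ij}$. The Frobenius norm is $\|\cdot\|_F$. All projectors are orthogonal, and $Q=I-P$. The Hermite polynomials $\He_\beta$ are monic, with $\E\He_\beta(g)^2=\beta!$.

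A quantity is \emph{computable} if one algorithm, given an instance and a rational $\delta>0$, outputs a number within $\delta$ of it.

\section{Model}
\label{sec:model}

\subsection{Signal, Feature and Side Information Models}

The pairs $(C_i,x_i)$ are i.i.d. The label $C_i$ takes finitely many values, with probabilities $p_c$. Given $C_i=c$, the letter $x_i\in\R^d$ has law $\mathcal N(\mu_c,\Sigma_c)$ with $\Sigma_c\succ0$. The mixture is \emph{rational} if all these parameters are rational. The decoder observes
\[
y=\Phi x,\qquad \Phi\in\R^{m\times dn},\qquad m\le Rn,
\]
where $R\in(0,d]$ is the number of features per letter. The limits of designed features are
\begin{equation}
\sI(R)=\sup_{n,\Phi}\frac1n I(C_1,\dots,C_n;y),\qquad
\sD(R)=\inf_{n,\Phi}\frac1n\E\|x-\E[x|y]\|^2 .
\label{eq:def}
\end{equation}
Kernels for separate blocks can be combined, so these are also the limits as $n\to\infty$ of the optima at block length $n$.

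Only the row space of $\Phi$ matters, and enlarging it cannot hurt. Repeating a kernel on several blocks does not change its performance. For rational $R$ we may therefore take $n$ to be a multiple of any fixed integer, and replace $\Phi$ by a member of
\[
\mathcal P_n(d,R)=\{\text{projectors of rank }Rn\text{ on }\R^{dn}\}.
\]

In the presence of side information, the decoder also observes $s_1,\dots,s_n$, where the pairs $(x_i,s_i)$ are i.i.d. We call the side information \emph{class-revealing} if $s_i$ determines $C_i$ and, given $s_i$, the letter $x_i$ is Gaussian with a covariance that depends only on $C_i$. In that setting $\Sigma_c\succ0$ denotes this conditional covariance. The simplest example is $s_i=C_i$. Another is the joint GMM of~\cite{Renna16} with an uncompressed side signal whose components lie on distinct affine subspaces. We write $\sD_{\rm SI}(R)$ for the infimum in~\eqref{eq:def} when the conditional mean also uses the side information.

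\subsection{Polynomial Functionals of a Kernel}

We give polynomials the norm $\|\sum_\beta a_\beta x^\beta\|^2=\sum_\beta\beta!\,a_\beta^2$. It is invariant under rotations. The inner product of $\langle u,x\rangle^k$ and $\langle v,x\rangle^k$ is $k!\langle u,v\rangle^k$.

Let $\kappa$ be a homogeneous polynomial of degree $k$ on $\R^d$, and let $0\preceq A\preceq I$ act on $\R^{dn}$. Define a global and a local functional:
\begin{align}
\sG_\kappa(A)&=\frac1n\Big\|\sum_i\kappa\big((A^{1/2}x)_i\big)\Big\|^2=\frac1n\sum_{i,j}K_\kappa(A_{ij}),\label{eq:G}\\
\sL_\kappa(A)&=\frac1n\sum_i\big\|\kappa\big((A^{1/2}x)_i\big)\big\|^2=\frac1n\sum_{i}K_\kappa(A_{ii}).\label{eq:L}
\end{align}
Here, writing $\kappa=\sum_s c_s\langle u_s,\cdot\rangle^k$, we set $K_\kappa(M)=k!\sum_{s,t}c_sc_t(u_s^TMu_t)^k$. For a projector $P$, we have $\sG_\kappa(P)=0$ exactly when $\sum_i\kappa(x_i)$ vanishes on the range of $P$. Likewise $\sL_\kappa(P)=0$ exactly when every $\kappa(x_i)$ vanishes there.

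If $k\ge2$ and $M,M'$ are contractions, then $|K_\kappa(M)-K_\kappa(M')|$ is at most a constant times $(\|M\|_F+\|M'\|_F)\|M-M'\|_F$. Since $\|A\|_F^2\le dn$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\sG_\kappa(A)-\sG_\kappa(A')|+|\sL_\kappa(A)-\sL_\kappa(A')|\le c_\kappa\,\frac{\|A-A'\|_F}{\sqrt n},
\label{eq:lip}
\end{equation}
with $c_\kappa$ computable and independent of $n$. The bound on $\sL_\kappa$ holds for every degree.

A \emph{design functional} is a finite sum
\begin{equation}
\sJ=\sum_{\kappa}\alpha_\kappa\sG_\kappa+\sum_h\alpha_h\sL_h
\label{eq:J}
\end{equation}
with positive rational weights and rational homogeneous polynomials on $\R^6$. We require the $\kappa$ to have pairwise distinct degrees, all at least $3$, and the $h$ to have positive degrees. For rational $r\in(0,6)$, let $\sJ^*(r)$ be the infimum of $\sJ$ over all $n$ and all $P\in\mathcal P_n(6,r)$.

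\begin{proposition}
\label{prop:J}
The value $\sJ^*(r)$ is not computable from $(\sJ,r)$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:J}.
\end{IEEEproof}

The idea is that suitable polynomial identities force each feature to be a signed sum of coordinates from a bounded number of letters. The kernel then describes a finite system of permutations. Further identities impose relations among these permutations and count their fixed points.

\section{Classification from Designed Features}
\label{sec:class}

We consider the simplest classification model, in which the classes differ only in their means.

\begin{theorem}
\label{th:class}
Consider the model of Section~\ref{sec:model} with $d=7$ and $\Sigma_c=I$ for every class. No algorithm computes $\sI(R)$ from a rational mixture and a rational rate $R$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

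Two observations are in order.
\begin{itemize}
\item The quantity $\sI(R)$ is the asymptotic form of the design criterion of~\cite{Chen12}. Maximizing it is the same as minimizing the logarithmic loss of the optimal classifier of the label sequence.
\item For a kernel with orthonormal rows, $y$ is the output of a Gaussian channel whose input is a linear transform of the sequence of class means. The theorem thus also applies to the optimal choice of such a precoder for a finite constellation in $\R^7$.
\end{itemize}

\section{Reconstruction from Designed Features}
\label{sec:rec}

\subsection{Without Side Information}

\begin{theorem}
\label{th:rec}
Consider the model of Section~\ref{sec:model} with $d=7$, and fix $\delta_0>0$. No algorithm computes $\sD(R)$ from a rational mixture and a rational rate $R$. This remains true for mixtures whose density $\psi$ is log-concave and satisfies $|\psi/\phi-1|\le\delta_0$ everywhere.

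The same holds if the kernel must satisfy the power constraint $\E\|\Phi x\|^2\le m$ and the features are corrupted by white Gaussian noise, whose positive rational variance is part of the instance.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The second statement is the linear-encoder problem of~\cite{Wu12} for vector-valued letters.

The mechanism is the same in both theorems. For white Gaussian letters, all row spaces of a given dimension are equally good. A perturbation of size $\epsilon$ breaks this tie at order $\epsilon^2$, uniformly in the block length. We show that the coefficient of $\epsilon^2$ can be made to approximate any design functional.

\begin{corollary}
\label{cor:block}
For each of $\sI(R)$ and $\sD(R)$, the following hold over rational instances with $d=7$.
\begin{enumerate}
\item No computable function of the instance and of $\delta$ bounds the block length needed to come within $\delta$ of the limit.
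\item No algorithm lists valid converse bounds that converge to the limit for every instance.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
At a fixed block length, both criteria are Gaussian integrals with nonsingular covariances. They are computable continuous functions of a projector, which ranges over a compact set. The optimum at each block length is therefore computable. These optima are achievable and converge to the limit. Either of the excluded procedures would then make the limit computable.
\end{IEEEproof}

\subsection{With Class-Revealing Side Information}

For a $d\times d$ matrix $\Gamma\succeq0$, define
\[
\Psi(\Gamma)=\sum_c p_c\,(\Sigma_c^{-1}+\Gamma)^{-1}.
\]
This is the average error covariance of one letter observed through a Gaussian channel of precision $\Gamma$.

\begin{theorem}
\label{th:si}
Consider the model of Section~\ref{sec:model} with class-revealing side information at the decoder. For every $d$ and every $R\in(0,d]$,
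\begin{equation}
\sD_{\rm SI}(R)=\sup_{\nu\ge0}\Big\{\inf_{\Gamma\succeq0}\tr\big[(I+\nu\Gamma)\Psi(\Gamma)\big]-\nu R\Big\}.
\label{eq:si}
\end{equation}
Equivalently, $\sD_{\rm SI}$ is the lower convex envelope of the points $\big(\tr\Gamma\Psi(\Gamma),\,\tr\Psi(\Gamma)\big)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:si}.
\end{IEEEproof}

The proof also gives the optimal kernels.
\begin{itemize}
\item To approach the point indexed by $\Gamma$, write every letter in an eigenbasis of $\Gamma$, with eigenvalues $\gamma_j$. Apply to the $j$th coordinates of all letters an independent i.i.d.\ Gaussian kernel of rate $\gamma_j\Psi(\Gamma)_{jj}$. Time-sharing gives the envelope.
\item If all $\Sigma_c$ equal one matrix with eigenvalues $\sigma_j^2$, the infimum in~\eqref{eq:si} is $\sum_j\min\{\sigma_j^2,\nu\}$. This is conditional PCA.
\item If the encoder also knows the labels, the signal is conditionally Gaussian and PCA is optimal. The error is then~\eqref{eq:si} with $\Gamma$ allowed to depend on $c$. The value of encoder side information is exactly the cost of using one $\Gamma$ for all classes.
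\end{itemize}

\section{An Example}
\label{sec:ex}

Let $d=1$ and $R=1/2$. Let the conditional variance be $1$ or $\sigma^2<1$ with equal probability, and let the decoder know which. The choice $\Gamma=1/\sigma$ has rate $1/2$. Differentiation shows that it attains the infimum in~\eqref{eq:si} for $\nu=(1+\sigma^2)/2$. Hence $\sD_{\rm SI}(1/2)=\sigma/2$.

Measuring half of the letters individually gives $(1+\sigma^2)/4$. An encoder that knows the labels attains $\sigma^2/2$. In the nearly low-rank regime $\sigma\to0$, the three errors are thus of orders $1$, $\sigma$ and $\sigma^2$ for letterwise kernels, the best fixed kernel and the best label-dependent kernel, respectively.

\section{Conclusions}
\label{sec:concl}

The performance of the best linear features of a memoryless Gaussian mixture cannot be computed, either for classification or for reconstruction. When side information reveals the class to the decoder, the reconstruction problem has a single-letter solution.

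Our results leave several questions open.
\begin{itemize}
\item The hard instances have dimension $7$. We do not know whether scalar sources have computable limits.
\item The hard instances are nearly Gaussian, and the reduction uses small differences in performance. Approximation within a fixed multiplicative factor is not excluded.
\item Theorem~\ref{th:si} assumes uncompressed side information. The case in which it is also compressed by a designed kernel, with labels known to the decoder, is not settled here.
\end{itemize}

\appendices

\section{Proof of Proposition~\ref{prop:J}}
\label{app:J}

A quantity is \emph{computable from below} if an algorithm lists rationals whose supremum is that quantity. In this appendix, $o(\cdot)$ refers to a sequence of actions or of projectors. Their sizes need not grow.

\subsection{Counting Fixed Points}

Let $F(S)$ be the free group on a finite set $S$, with identity $e$. A \emph{subgroup test} consists of $S$, a finite set $K\subset F(S)$, and a rational-valued function $\omega:\{0,1\}^K\to[0,1]$. The cost of an action of $F(S)$ on a finite set is the average, over points $i$, of $\omega\big((1\{wi=i\})_{w\in K}\big)$. Let $\omega^*$ be the infimum of the cost over all finite actions. In the language of~\cite{BCLV}, $\omega$ is the rejection probability and $1-\omega^*$ is the sofic value.

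We use the following result of~\cite{BCLV,BCV}: \emph{the value $\omega^*$ is not computable from $(S,K,\omega)$.} Listing all finite actions approximates $\omega^*$ from above. Hence $\omega^*$ is not computable from below.

\begin{lemma}
\label{lem:pen}
Let $\mathcal C$ be a compact set of vectors $(b_1,\dots,b_k,a)$, and suppose that $\mathcal C_0=\mathcal C\cap\{b=0\}$ is nonempty. Suppose that, for each $j$, we have $b_j\ge0$ at all points of $\mathcal C$ where $b_1=\dots=b_{j-1}=0$. Then
\[
\min_{\mathcal C_0}a=\sup_{N_1,\dots,N_k\in\mathbb N}\ \min_{\mathcal C}\Big(a+\sum_jN_jb_j\Big).
\]
\end{lemma}
\begin{IEEEproof}
Fix $N_2,\dots,N_k$ and let $N_1\to\infty$. Since $b_1\ge0$, the minimum increases, and minimizers accumulate on $\{b_1=0\}$. The limit is therefore the minimum over $\mathcal C\cap\{b_1=0\}$. Induct on $k$.
\end{IEEEproof}

For a finite action, let $\fx(w)$ be the fraction of points fixed by $w$. For finitely many rational coefficients $c_w$, let $\chi^*$ be the infimum of $\sum_wc_w\fx(w)$ over finite actions.

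\begin{lemma}
\label{lem:char}
The value $\chi^*$ is not computable from below.
\end{lemma}
\begin{IEEEproof}
Take a subgroup test and expand $\omega(\beta)=\sum_{Y\subseteq K}\omega_Y\prod_{w\in Y}\beta_w$. Add generators $j_w,t_w$ for $w\in K$. Let $j_Y$ and $t_Y$ be their products over $Y$ in a fixed order. Let $\mathcal R$ consist of the words $j_w^2$, $[j_w,j_{w'}]$ and $[j_w,t_{w'}]$. Define
\begin{align*}
b_1&=\sum_{u\in\mathcal R}(1-\fx(u))+\sum_{Y\ne\emptyset}\fx(j_Y)+\sum_w\fx(wj_w),\\
b_2&=\sum_w\big(1-\fx(t_w)-\fx(t_wj_w)\big),\\
b_3&=\sum_w\big(\fx(w)+\fx(t_w)-2\fx(wt_w)\big),\qquad a=\sum_Y\omega_Y\fx(t_Y).
\end{align*}
These are linear in fixed-point fractions, because $1=\fx(e)$. Let $\mathcal C$ be the closure of the set of their values.

An action of $F(S)$ on a set $X$ extends to $X\times\{0,1\}^K$ as follows. The generator $j_w$ flips bit $w$. The generator $t_w$ flips bit $w$ exactly when $w$ moves the first coordinate. This action has $b=0$, and $a$ equals the original cost.

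Conversely, consider a sequence of actions with $b_1\to0$. Each statement below holds at all but an $o(1)$ fraction of points $i$. We may apply it to finitely many translates of $i$ at once, since permutations preserve counting measure.

We have $t_wj_wi=i$ exactly when $t_wi=j_wi$, and $j_wi\ne i$. Thus $b_2=\sum_w\Pr[t_wi\notin\{i,j_wi\}]+o(1)$.

Suppose also that $b_2\to0$. Since $wj_wi\ne i$, we have $wt_wi=i$ exactly when $t_wi=i=wi$. Thus
\[
b_3=\sum_w\Pr[\text{exactly one of $w,t_w$ fixes $i$}]+o(1).
\]

Suppose also that $b_3\to0$. The commutation relations give $t_Yi=j_{Y'}i$, where $Y'=\{w\in Y:wi\ne i\}$. So $t_Y$ fixes $i$ exactly when every $w\in Y$ does. Hence $a$ is within $o(1)$ of the cost of the restricted action of $F(S)$.

Lemma~\ref{lem:pen} therefore applies, and $\min_{\mathcal C_0}a=\omega^*$. It expresses $\omega^*$ as the supremum of an effectively listed family of values $\chi^*$. If these were computable from below, $\omega^*$ would be too.
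\end{IEEEproof}

\subsection{Kernels That Encode Permutations}

Fix an instance $(S,(c_w))$ of Lemma~\ref{lem:char}, with $S\neq\emptyset$. Let $W$ be a finite set of reduced words that contains $e$, $S$ and the support of $(c_w)$, and is closed under deleting the first letter. A \emph{type} is a pair $\ell=(u,v)\in W^2$ with $vu\in W$. Let $T$ be the number of types. Put $r=3/T$, and take $n=Tn_0$.

Choose pairwise nonparallel rational unit vectors $\xi_\ell\in\R^2$. Write a letter of $\R^6$ as $(x^1,x^2,x^3)$ with $x^\lambda\in\R^2$. Define the isometry
\[
\Xi_\ell:\R^3\to\R^6,\qquad s\mapsto(s_1\xi_\ell,s_2\xi_\ell,s_3\xi_\ell),
\]
and let $V_\ell$ be its range. An assignment of types $\ell(i)$ to the letters gives sets $I_\ell=\{i:\ell(i)=\ell\}$ and a block-diagonal isometry $\Xi:\R^{3n}\to\R^{6n}$.

A \emph{wiring} consists of an assignment with all $|I_\ell|=n_0$, signs $\varsigma_{i\lambda}$, and three maps $\pi_\lambda:[n]\to[n_0]$ that are bijective on every $I_\ell$. Its projector is $T^{-1}\Xi U\Xi^T$, where
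\begin{equation}
U_{i\lambda,j\lambda'}=\varsigma_{i\lambda}\varsigma_{j\lambda'}\,1\{\lambda=\lambda',\ \pi_\lambda(i)=\pi_\lambda(j)\}.
\label{eq:wiring}
\end{equation}
This projector belongs to $\mathcal P_n(6,r)$. Its range consists of the vectors
\begin{equation}
x_i^\lambda=T^{-1/2}\varsigma_{i\lambda}\,s_{\lambda,\pi_\lambda(i)}\,\xi_{\ell(i)},\qquad s\in\R^{3\times n_0},
\label{eq:range}
\end{equation}
and the entries of $s$ are orthonormal coordinates on it.

For $k\ge T$, choose a rational homogeneous polynomial $q_{\ell,k}$ of degree $2k$ on $\R^2$ with $q_{\ell,k}(\xi_{\ell'})=1\{\ell=\ell'\}$. Lagrange interpolation provides one. Whenever these polynomials are used below in a global functional, we pick a fresh $k$, so that all degrees are distinct. Define
\begin{align*}
\sB_1&=\sL_h,\qquad h(x)=\prod_\ell\operatorname{dist}(x,V_\ell)^2,\\
\sB_2&=\sum_\lambda\sL_{\|x^\lambda\|^2}-\frac6{T^2},\\
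\sB_3&=\sum_\lambda\sum_{\ell\ne\ell'}\sG_{q_{\ell,k}(x^\lambda)-q_{\ell',k}(x^\lambda)}.
\end{align*}
By~\eqref{eq:range}, all three vanish on wirings. Also $\sB_1,\sB_3\ge0$.

\begin{lemma}
\label{lem:rigid}
Consider a sequence of projectors $P\in\mathcal P_n(6,r)$. If $\sB_1\to0$, then $\liminf\sB_2\ge0$. If $\sB_1,\sB_2,\sB_3\to0$, there are wirings whose projectors $P'$ satisfy $\|P-P'\|_F^2=o(n)$.
\end{lemma}
\begin{IEEEproof}
Write $A\approx A'$ for $\|A-A'\|_F^2=o(n)$.

\emph{Step 1: types.} On the compact set $0\preceq M\preceq I$, the function $K_h(M)$ is continuous and nonnegative. It vanishes only if $h$ vanishes on the range of $M$. That range is then covered by the $V_\ell$, so it lies in one of them. For each $\varepsilon>0$ there is therefore a constant $c_\varepsilon$ such that
\[
\min_\ell\tr\big[M(I-\Xi_\ell\Xi_\ell^T)\big]\le\varepsilon+c_\varepsilon K_h(M).
\]
Apply this to each $P_{ii}$. Since $\sB_1\to0$, we obtain types with $\|(I-\Xi\Xi^T)P\|_F^2=o(n)$. Put $U=T\,\Xi^TP\Xi$. Then
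\[
P\approx T^{-1}\Xi U\Xi^T,\qquad 0\preceq U\preceq TI,\qquad \tr U=3n+o(n),\qquad\|U\|_F^2\le3Tn .
\]
By~\eqref{eq:lip}, we may evaluate the functionals on $T^{-1}\Xi U\Xi^T$ with error $o(1)$. This gives
\[
\sB_2=\frac2{T^2n}\sum_{i,\lambda}(U_{i\lambda,i\lambda}-1)^2+o(1),
\]
which proves the first claim.

\emph{Step 2: a tight energy count.} Now let $\sB_2,\sB_3\to0$ as well. Write $U$ as the Gram matrix of vectors $z_{i\lambda}$, and shorten to unit length those longer than one. This multiplies $U$ on both sides by a diagonal contraction $D\approx I$. All the displayed properties of $U$ persist, and now every entry has modulus at most $1$.

Fix $\lambda,\ell,\ell'$. For the exponent $k$ of the corresponding term of $\sB_3$, put
\[
S_{\ell\ell'}=\sum_{i\in I_\ell,\ j\in I_{\ell'}}U_{i\lambda,j\lambda}^{2k}.
\]
That term equals $(2k)!\,T^{-2k}(S_{\ell\ell}+S_{\ell'\ell'}-2S_{\ell\ell'})/n+o(1)$. The diagonal entries give $S_{\ell\ell}\ge|I_\ell|-o(n)$. Consequently, for all $\lambda,\ell,\ell'$, including $\ell=\ell'$,
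\begin{equation}
\sum_{i\in I_\ell,\,j\in I_{\ell'}}U_{i\lambda,j\lambda}^2\ \ge\sum_{i\in I_\ell,\,j\in I_{\ell'}}U_{i\lambda,j\lambda}^4\ \ge\ \frac{|I_\ell|+|I_{\ell'}|}2-o(n).
\label{eq:tight}
\end{equation}
The right sides sum to $3Tn-o(n)$, while $\|U\|_F^2\le3Tn$. So both inequalities in~\eqref{eq:tight} are equalities up to $o(n)$. Two further facts follow. The entries with $\lambda\ne\lambda'$ have total squared mass $o(n)$. Each block with $\lambda=\lambda'$ and $\ell=\ell'$ is $\approx I$.

\emph{Step 3: matchings.} Consider the block in~\eqref{eq:tight} with $\ell\ne\ell'$. Call an entry \emph{strong} if its modulus is at least $0.9$. The sum of $U^2(1-U^2)$ over the block is $o(n)$. Hence the other entries have squared mass $o(n)$, and the sum of $1-|U|$ over strong entries is $o(n)$. The number of strong entries is therefore $(|I_\ell|+|I_{\ell'}|)/2+o(n)$.

Each row and column contains $O(1)$ strong entries, because $U\preceq TI$. Suppose row $i$ has strong entries in two columns $j,j'$. Then $z_{j\lambda}$ is within $\sqrt{0.2}$ of $\pm z_{i\lambda}$, so $|\langle z_{j\lambda},z_{j'\lambda}\rangle|\ge0.9-\sqrt{0.2}>0.4$. By Step 2, there are only $o(n)$ such pairs $j,j'$. The same argument applies to columns.

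After we delete $o(n)$ strong entries, the rest form a matching between $I_\ell$ and $I_{\ell'}$ of size $(|I_\ell|+|I_{\ell'}|)/2-o(n)$. In particular $|I_\ell|=n_0+o(n)$ for every $\ell$. Moreover, with the appropriate signs, $\sum\|z_{i\lambda}\mp z_{j\lambda}\|^2=o(n)$ over matched pairs.

\emph{Step 4: the wiring.} Change the types of $o(n)$ letters so that all $|I_\ell|=n_0$. The new $\Xi$ is $\approx$ the old one. Fix a type $\ell_0$, identify $I_{\ell_0}$ with $[n_0]$, and complete the matchings with $I_{\ell_0}$ to signed bijections. These define a wiring.

Let $Z_{\lambda\ell}$ have columns $z_{i\lambda}$ for $i\in I_\ell$. We have shown that $Z_{\lambda\ell}\approx Z_{\lambda\ell_0}\Pi_{\lambda\ell}$, where $\Pi_{\lambda\ell}$ is the signed permutation matrix of the wiring. We also have $Z_{\lambda\ell_0}^TZ_{\lambda'\ell_0}\approx1\{\lambda=\lambda'\}I$. All these matrices have bounded operator norm. Hence $U$ is $\approx$ the matrix~\eqref{eq:wiring}.
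\end{IEEEproof}

\subsection{Completion of the Proof}

In a wiring, each type defines permutations of $[n_0]$:
\[
\theta_\ell^{\lambda\lambda'}=\pi_{\lambda'}\circ(\pi_\lambda|_{I_\ell})^{-1},\qquad\theta_\ell^{13}=\theta_\ell^{23}\theta_\ell^{12}.
\]
Let $\ag^{\lambda\lambda'}(\ell,\ell')$ be the fraction of points at which $\theta_\ell^{\lambda\lambda'}$ and $\theta_{\ell'}^{\lambda\lambda'}$ agree. For $\lambda\ne\lambda'$ and $\ell\ne\ell'$, take
\[
\kappa^\pm=\big(q_{\ell,k}(x^\lambda)\pm q_{\ell',k}(x^\lambda)\big)\|x^{\lambda'}\|^2 .
\]
On the range~\eqref{eq:range}, the polynomial $\sum_i\kappa^\pm(x_i)$ equals
\[
T^{-k-1}\sum_{t\in[n_0]}s_{\lambda,t}^{2k}\Big(s^2_{\lambda',\,\theta_\ell^{\lambda\lambda'}t}\pm s^2_{\lambda',\,\theta_{\ell'}^{\lambda\lambda'}t}\Big).
\]
So on wirings $\sG_{\kappa^\pm}=4(2k)!\,T^{-2k-3}\big(1\pm\ag^{\lambda\lambda'}(\ell,\ell')\big)$. Both signs are available. Hence every rational affine combination of agreement fractions coincides, on wirings, with a design functional plus a known constant. Choose such extensions $\sB_4$ and $\mathsf A$ of
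\begin{align*}
\sB_4&=\sum_{(u,v)}\Big[3-\ag^{12}\big((u,v),(u,e)\big)-\ag^{23}\big((u,v),(e,v)\big)-\ag^{13}\big((u,v),(vu,e)\big)\Big],\\
\mathsf A&=\sum_wc_w\,\ag^{12}\big((w,e),(e,e)\big).
\end{align*}

An action of $F(S)$ on $[n_0]$ gives a wiring with letters $((u,v),t)$ and with $\pi_1=t$, $\pi_2=ut$, $\pi_3=vut$. It has $\sB_1=\dots=\sB_4=0$ and $\mathsf A=\sum_wc_w\fx(w)$.

Conversely, suppose $\sB_1,\sB_2,\sB_3\to0$. By Lemma~\ref{lem:rigid} and~\eqref{eq:lip}, we may replace the projectors by wirings. In particular $\liminf\sB_4\ge0$.

Suppose also that $\sB_4\to0$. Write $\simeq$ for agreement outside $o(n_0)$ points. Relabel the values of $\pi_2$ and $\pi_3$ so that $\theta^{12}_{(e,e)}$ and $\theta^{23}_{(e,e)}$ are the identity. Put $\vartheta_u=\theta^{12}_{(u,e)}$. The terms of $\sB_4$ give, in turn,
\[
\theta^{23}_{(u,e)}\simeq\mathrm{id},\qquad\theta^{13}_{(u,e)}\simeq\vartheta_u,\qquad\theta^{12}_{(e,v)}\simeq\mathrm{id},\qquad\theta^{23}_{(e,v)}\simeq\theta^{13}_{(e,v)}\simeq\vartheta_v .
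\]
For a general type, $\theta^{13}=\theta^{23}\theta^{12}$ now yields $\vartheta_{vu}\simeq\vartheta_v\vartheta_u$.

Let $F(S)$ act through the permutations $\vartheta_s$, $s\in S$. Induction on length shows that each $w\in W$ acts $\simeq\vartheta_w$. For $w=sw'$ use the type $(w',s)$, and for $w=s^{-1}w'$ use the type $(w,s)$. Hence $\mathsf A\ge\chi^*-o(1)$.

Apply Lemma~\ref{lem:pen} to the closure of the set of values of $(\sB_1,\dots,\sB_4,\mathsf A)$. It gives
\[
\chi^*=\sup_{N_1,\dots,N_4}\ \inf_{n,P}\Big(\mathsf A+\sum_jN_j\sB_j\Big).
\]
Each infimum is a value $\sJ^*(r)$ plus a known constant. If $\sJ^*(r)$ were computable, $\chi^*$ would be computable from below. This contradicts Lemma~\ref{lem:char}.\hfill$\blacksquare$

\section{Nearly Gaussian Mixtures}
\label{app:near}

The first lemma is an expansion of the posterior mean whose error is uniform in the block length and in the kernel.

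\begin{lemma}
\label{lem:pert}
Let $\psi=\phi e^v$ be a density on $\R^d$ with $\|\nabla v\|\le\eta$ and $\|\nabla^2v\|_{\rm op}\le\eta$ everywhere. Let $x\sim\psi^{\otimes n}$ and $V(x)=\sum_iv(x_i)$. For a projector $P$ and $\rho\in(0,1]$, put
\[
A=\rho P,\qquad y=Ax+(A-A^2)^{1/2}g,\qquad\Theta(a)=\E\nabla V\big(a+(I-A)^{1/2}g\big),
\]
with $g$ independent of $x$. Then
\begin{equation}
\E[x|y]=y+(I-A)\,\E[\nabla V(x)|y],\qquad\big\|\E[\nabla V(x)|y]-\Theta(y)\big\|\le\eta^2\sqrt n .
\label{eq:stein}
\end{equation}
Moreover, for every projector $S$,
\begin{equation}
\Big|\E\big\|S\,\E[\nabla V(x)|y]\big\|^2-\E\big\|S\,\Theta(A^{1/2}g)\big\|^2\Big|\le4\eta^3n .
\label{eq:pert}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $B=(I-A)^{1/2}$. Under a standard Gaussian prior, $y\sim\mathcal N(0,A)$ and $x=y+B\zeta$ with $\zeta$ an independent standard Gaussian vector. Under $\psi^{\otimes n}$, the conditional density of $\zeta$ given $y$ is therefore proportional to $e^{V(y+B\zeta)}\phi(\zeta)$. Integration by parts gives $\E[\zeta|y]=B\,\E[\nabla V(x)|y]$. This is the identity in~\eqref{eq:stein}.

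The Gaussian transport and log-Sobolev inequalities~\cite{Talagrand96,Gross75} state that a density $\phi e^{H}$ satisfies
\[
W_2^2(\phi e^H,\phi)\le2D(\phi e^H\|\phi)\le\int\|\nabla H\|^2\phi e^H .
\]
We have $\|\nabla V\|\le\eta\sqrt n$. So the conditional law of $\zeta$ is within $W_2$ distance $\eta\sqrt n$ of $\phi$. Since $\nabla V$ is $\eta$-Lipschitz, the bound in~\eqref{eq:stein} follows.

In the same way, the law of $x$ is within $\eta\sqrt n$ of $\phi$. Hence the law of $y$ is within $\eta\sqrt n$ of $\mathcal N(0,A)$. The map $\Theta$ is $\eta$-Lipschitz. The two $L^2$ norms in~\eqref{eq:pert} thus differ by at most $2\eta^2\sqrt n$, and each is at most $\eta\sqrt n$.
\end{IEEEproof}

The second lemma realizes a polynomial perturbation by a finite mixture.

\begin{lemma}
\label{lem:gmm}
Let $f=\sum_{3\le|\beta|\le k}f_\beta\He_\beta/\beta!$ have computable coefficients, and let $\delta>0$. One can compute a rational $b>0$ and a rational mixture density $\psi_1$ with the following properties. The density $\psi_1$ has mean zero and covariance $I$. The function $\tilde f=(\psi_1/\phi-1)/b$ and its first two derivatives are bounded by computable constants. Finally, $\E\|\nabla(\tilde f-f)(g)\|^2\le\delta$.
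\end{lemma}
\begin{IEEEproof}
By approximation, assume that the $f_\beta$ are rational. Set $f_\beta=0$ for $|\beta|\in\{1,2\}$.

The origin is interior to the convex hull of the vectors $(\He_\beta(a))_{1\le|\beta|\le k}$, $a\in\R^d$. Otherwise some nonzero nonnegative polynomial would have Gaussian mean zero. The origin is then interior to the hull over a finite set $\mathcal X$ of rational points, which can be found by search.

It follows that there is a rational $c>0$ with the following property. For each rational $\tau\in(0,1)$, linear programming gives a rational distribution of $a$ on $\mathcal X$ such that
\[
\E\He_\beta(a)=c\,\tau^{k-|\beta|}f_\beta,\qquad1\le|\beta|\le k .
\]
Let $\psi_1$ be the density of $\tau a+\sqrt{1-\tau^2}\,g$. It is a rational mixture with mean zero and covariance $I$. Its component covariances are $\prec I$, so $\psi_1/\phi$ is a finite sum of Gaussian bumps. This gives the bounds on $\tilde f$. Mehler's formula gives
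\[
\frac{\psi_1}{\phi}=1+c\tau^kf+\sum_{|\beta|>k}\tau^{|\beta|}\,\E\He_\beta(a)\,\frac{\He_\beta}{\beta!}.
\]
By Cram\'er's inequality, $|\He_\beta(a)|\le2^d\sqrt{\beta!}\,e^{\|a\|^2/4}$. The gradient of the last sum therefore has squared $L^2(\phi)$ norm $O(\tau^{2k+2})$, with a computable constant. Take $b=c\tau^k$ and $\tau$ small.
\end{IEEEproof}

\section{Proofs of Theorems~\ref{th:class} and~\ref{th:rec}}
\label{app:main}

Fix a design functional~\eqref{eq:J} and a rate $r$. We show how to approximate $\sJ^*(r)$ to any accuracy by one evaluation of $\sI$, or of $\sD$. Proposition~\ref{prop:J} then gives both theorems.

We add a seventh coordinate $z$ to each letter and put $R=r+1$. Let $E$ be the projector onto all the $z$-coordinates. Throughout, $P\in\mathcal P_n(7,R)$.

\subsection{Two Quadratic Forms}

For a function $f$ on $\R^7$ with Gaussian mean zero, put $F(x)=\sum_if(x_i)$ and define
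\[
\sF^{\rm cl}_f(P)=\frac1n\E\,F(g)F(g'),\qquad
\sF^{\rm rec}_f(P)=-\frac1n\E\big\|Q\,\E[\nabla F(g)\,|\,Pg]\big\|^2 .
\]
Here $g,g'$ are jointly Gaussian standard vectors with cross-covariance $P/2$. Both $\sF^{\rm cl}_f$ and $-\sF^{\rm rec}_f$ are squared seminorms of $f$. Both are at most $\E\|\nabla f(g)\|^2$, by the Poincar\'e and Jensen inequalities. They are therefore continuous in $f$, uniformly in $n$ and $P$.

For a polynomial $a$, let $\He[a]$ replace each monomial $x^\beta$ by $\He_\beta$. We use the following standard facts~\cite{Janson97}. This map is an isometry from our polynomial norm into $L^2(\phi)$, and it commutes with derivatives. It satisfies $\E[\He[a](g)|Pg]=\He[a\circ P](g)$. If $a$ is homogeneous of degree $k$ and $g,g'$ have cross-covariance $\rho P$, then $\E\He[a](g)\He[a](g')=\rho^k\|a\circ P\|^2$. Different degrees are orthogonal.

Let $f=\He[\sum_ka_k]$, with $a_k$ homogeneous of degree $k$. Then
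\begin{equation}
\sF^{\rm cl}_f=\sum_k2^{-k}\sG_{a_k},\qquad
\sF^{\rm rec}_f=\sum_k\Big(k\,\sG_{a_k}-\sum_{j=1}^7\sL_{\partial_ja_k}\Big).
\label{eq:forms}
\end{equation}
The first identity is immediate. For the second, use $\|Q\,\cdot\|^2=\|\cdot\|^2-\|P\,\cdot\|^2$ and $P\,\E[\nabla F|Pg]=\nabla\E[F|Pg]$, together with $\sum_j\|\partial_ja\|^2=k\|a\|^2$ for $a$ homogeneous of degree $k$.

Now take two finite lists of homogeneous polynomials on $\R^6$. The list $\mathcal G$ has distinct degrees, all at least $3$, and the list $\mathcal L$ has positive degrees. Choose distinct integers $k_h\ge2$ for $h\in\mathcal L$, and set
\[
f=\He\Big[\sum_{\kappa\in\mathcal G}\kappa+\sum_{h\in\mathcal L}\frac{z^{k_h}}{\sqrt{k_h!}}\,h\Big].
\]
All terms have degree at least $3$. Let $P=P'\oplus E$ with $P'\in\mathcal P_n(6,r)$. Terms with different monomials in the $z$-coordinates are orthogonal, so~\eqref{eq:forms} becomes
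\begin{align}
\sF^{\rm cl}_f(P)&=\sum_{\mathcal G}2^{-\deg\kappa}\,\sG_\kappa(P')+\sum_{\mathcal L}2^{-\deg h-k_h}\,\sL_h(P'),\label{eq:cl}\\
\sF^{\rm rec}_f(P)&=\sum_{\mathcal G}(\deg\kappa)\,\sG_\kappa(P')+\sum_{\mathcal L}(\deg h)\,\sL_h(P')-\sum_{a\in\mathcal G\cup\mathcal L}\ \sum_{j=1}^6\sL_{\partial_ja}(P').\label{eq:rec}
\end{align}
In~\eqref{eq:rec}, the $z$-derivative has cancelled the contribution $k_h\sL_h$.

For classification, rescale the polynomials of~\eqref{eq:J} so that~\eqref{eq:cl} equals $\sJ(P')$.

For reconstruction, rescale them so that the first two sums of~\eqref{eq:rec} equal $\sJ(P')$. Then, for each list entry $a$ of degree $k\ge2$, append to $\mathcal L$ all the nonzero polynomials $\partial_ja/\sqrt{k-1}$. Do the same for the appended entries. Degrees decrease, so the process ends. The positive term of each appended entry cancels the corresponding negative term of its parent. The only negative terms left come from entries of degree one, and these are constants.

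In either case we have an explicit $f$ and a known constant $c_0$ such that
\begin{equation}
\sF_f(P'\oplus E)=\sJ(P')-c_0 ,
\label{eq:match}
\end{equation}
where $\sF$ stands for $\sF^{\rm cl}$ or $\sF^{\rm rec}$.

\subsection{Forcing the Seventh Coordinate to Be Measured}

Put $t(P)=\tr(QE)/n$. The range of $P$ has dimension $(r+1)n$, so it meets the null space of $E$ in dimension at least $rn$. Let $P'$ project onto an $rn$-dimensional subspace of this intersection. Then
\[
\tr\big[P(P'\oplus E)\big]=Rn-nt(P),\qquad\text{so}\qquad\|P-P'\oplus E\|_F^2=2n\,t(P).
\]
By~\eqref{eq:lip} and~\eqref{eq:forms}, $\sF_f(P)\ge\sF_f(P'\oplus E)-c\sqrt{2t(P)}$ for a computable $c$. With~\eqref{eq:match}, this gives, for every $\Lambda>0$,
\begin{equation}
\sJ^*(r)-c_0-\frac{c^2}{2\Lambda}\ \le\ \inf_{n,P}\big[\sF_f(P)+\Lambda t(P)\big]\ \le\ \sJ^*(r)-c_0 .
\label{eq:sandwich}
\end{equation}
Choose a large rational $\Lambda$. Then choose $\psi_1$, $b$ and $\tilde f$ from Lemma~\ref{lem:gmm}, so that $\sF_{\tilde f}$ is uniformly as close to $\sF_f$ as we wish. It remains to approximate the infimum of $\sF_{\tilde f}+\Lambda t$, or of $\sF_{\tilde f}+\Lambda t/2$.

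\subsection{The Source}

Let $\psi_2$ be the centered Gaussian density with variance $1/2$ in the first six coordinates and variance $1$ in the last. For small rational $\epsilon>0$, define the rational mixture
\[
\psi=\Big(1-\frac\epsilon b-2\Lambda\epsilon^2\Big)\phi+\frac\epsilon b\,\psi_1+2\Lambda\epsilon^2\psi_2 .
\]
A block $x\sim\psi^{\otimes n}$ has mean zero and covariance $\Sigma=I-\Lambda\epsilon^2(I-E)$. Also,
\[
\psi/\phi=1+\epsilon\tilde f+2\Lambda\epsilon^2(\psi_2/\phi-1),
\]
and $\psi_2/\phi$ is bounded together with its derivatives. Hence Lemma~\ref{lem:pert} applies with $\eta=O(\epsilon)$, and $\nabla v=\epsilon\nabla\tilde f+O(\epsilon^2)$ uniformly. From here on, all implied constants are computable and independent of $\epsilon$, $n$ and $P$. For small $\epsilon$, the density $\psi$ is log-concave and $|\psi/\phi-1|\le\delta_0$.

\subsection{Proof of Theorem~\ref{th:rec}}

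Take $\rho=1$ in Lemma~\ref{lem:pert}, so that $y=Px$. By orthogonality and~\eqref{eq:stein},
\[
\E\|x-\E[x|y]\|^2=\tr(Q\Sigma)-\E\big\|Q\,\E[\nabla V(x)|y]\big\|^2 .
\]
Apply~\eqref{eq:pert} with $S=Q$ and take the infimum. We obtain
\[
\sD(R)=(7-R)(1-\Lambda\epsilon^2)+\epsilon^2\inf_{n,P}\big[\sF^{\rm rec}_{\tilde f}(P)+\Lambda t(P)\big]+O(\epsilon^3).
\]
Evaluating $\sD(R)$ to accuracy $\epsilon^3$ thus determines the infimum to accuracy $O(\epsilon)$. By~\eqref{eq:sandwich}, an algorithm for $\sD$ would compute $\sJ^*(r)$.

For the noisy version, take noise variance $\epsilon^6$. Noise cannot decrease the error. Kernels with orthonormal rows satisfy the power constraint, since $\Sigma\preceq I$. By~\eqref{eq:stein}, the estimator $y+Q\Theta(y)$ has excess error $O(\epsilon^4n)$ without noise. It is $2$-Lipschitz, so the noise adds $O(\epsilon^3n)$ to its error. The same expansion therefore holds.\hfill$\blacksquare$

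\subsection{Proof of Theorem~\ref{th:class}}

First let $x\sim\psi^{\otimes n}$. The observation $y$ of Lemma~\ref{lem:pert} is equivalent to $\sqrt s\,Px+g$ with $s=\rho/(1-\rho)$. By~\eqref{eq:stein},
\[
\E\|Px-\E[Px|y]\|^2=(1-\rho)^2\tr(P\Sigma)+\rho(1-\rho)Rn-(1-\rho)^2\,\E\big\|P\,\E[\nabla V(x)|y]\big\|^2 .
\]
The I-MMSE relation~\cite{Guo05}, with $ds=d\rho/(1-\rho)^2$, gives
\[
I(x;Px+g)=\frac12\int_0^{1/2}\Big(\tr(P\Sigma)+\frac{\rho Rn}{1-\rho}-\E\big\|P\,\E[\nabla V(x)|y]\big\|^2\Big)\,d\rho .
\]
Put $\tilde F(x)=\sum_i\tilde f(x_i)$, and let $g,g'$ have cross-covariance $\rho P$. By~\eqref{eq:pert}, the last term in the integrand is
\[
\epsilon^2\,\E\big\langle\nabla\tilde F(g),P\nabla\tilde F(g')\big\rangle+O(\epsilon^3n)=\epsilon^2\frac{d}{d\rho}\E\,\tilde F(g)\tilde F(g')+O(\epsilon^3n),
\]
where the equality is Gaussian integration by parts. Also $\tr(P\Sigma)=Rn-\Lambda\epsilon^2n(r+t(P))$. Hence
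\begin{equation}
\frac1nI(x;Px+g)=\frac R2\log2-\frac{\Lambda r}4\epsilon^2-\frac{\epsilon^2}2\Big[\sF^{\rm cl}_{\tilde f}(P)+\frac\Lambda2t(P)\Big]+O(\epsilon^3).
\label{eq:mi}
\end{equation}

Now quantize $\psi$. We can compute a distribution with finitely many rational atoms $\mu_c$ and rational probabilities $p_c$, within $W_2$ distance $\epsilon^3$ of $\psi$. The classification instance is the mixture $\sum_cp_c\,\mathcal N(\mu_c,I)$. Let $\mu=(\mu_{C_1},\dots,\mu_{C_n})$. The information that the features carry about the labels is $I(\mu;P\mu+g)$.

We compare this with~\eqref{eq:mi} by an entropy continuity bound of the kind proved in~\cite{Polyanskiy16}. Let $X,X'$ be jointly distributed in $\R^m$ and independent of $g$. Let $\varphi$ be minus the log-density of $X'+g$. Then $\nabla^2\varphi\preceq I$, $\E\|\nabla\varphi(X'+g)\|^2\le m$, and $h(X+g)\le\E\varphi(X+g)$, where $h$ is differential entropy. Taylor's formula gives
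\[
h(X+g)-h(X'+g)\le\sqrt{m\,\E\|X-X'\|^2}+\tfrac12\E\|X-X'\|^2 .
\]
Apply this on the range of $P$ to $Px$ and $P\mu$, in both orders. The two mutual informations differ by $O(\epsilon^3n)$.

So~\eqref{eq:mi} holds for the label information as well. Taking the supremum, $\sI(R)$ determines the infimum of $\sF^{\rm cl}_{\tilde f}+\Lambda t/2$ to accuracy $O(\epsilon)$. By~\eqref{eq:sandwich}, an algorithm for $\sI$ would compute $\sJ^*(r)$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:si}}
\label{app:si}

Subtract the conditional means, and let $\Sigma$ be block diagonal with blocks $\Sigma_{C_i}$. For $\beta>0$ define
\[
G=(\Sigma^{-1}+\beta\Phi^T\Phi)^{-1}.
\]
This is the posterior covariance when noise of variance $1/\beta$ is added to the features. As $\beta\to\infty$, $\E\tr G$ decreases to the noiseless error.

\emph{Converse.} By the Schur complement formula, $G_{ii}=(\Sigma_{C_i}^{-1}+\Gamma_i)^{-1}$. Here $\Gamma_i$ is the Schur complement, onto block $i$, of $\Sigma^{-1}+\beta\Phi^T\Phi$ with the block $\Sigma_{C_i}^{-1}$ removed. So $\Gamma_i\succeq0$, and $\Gamma_i$ depends only on the other labels. In particular, $\E[G_{ii}|\Gamma_i]=\Psi(\Gamma_i)$. Moreover,
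\[
\sum_i\tr(\Gamma_iG_{ii})=dn-\tr(\Sigma^{-1}G)=\tr(\beta\Phi G\Phi^T)\le m ,
\]
because $\beta\Phi G\Phi^T\preceq I_m$. For every $\nu\ge0$ we conclude that
\[
\E\tr G+\nu m\ \ge\ \sum_i\E\tr\big[(I+\nu\Gamma_i)\Psi(\Gamma_i)\big]\ \ge\ n\inf_{\Gamma\succeq0}\tr\big[(I+\nu\Gamma)\Psi(\Gamma)\big].
\]
Letting $\beta\to\infty$ proves the lower bound in~\eqref{eq:si}.

\emph{Achievability.} By continuity it suffices to treat $\Gamma\succ0$. After a rotation of the letters, $\Gamma$ is diagonal with entries $\gamma_j$. Fix $\beta$ and set
\[
r_j=\gamma_j\big(\beta^{-1}+\Psi(\Gamma)_{jj}\big).
\]
Let $E_j$ project onto the $j$th coordinates of all letters. For each $j$, give $\Phi$ a total of $\lfloor r_jn\rfloor$ independent rows with law $\mathcal N(0,E_j/n)$.

Condition on a label sequence whose empirical frequencies converge to $(p_c)$; almost every sequence has this property. Define
\[
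e_j=\frac1n\E\tr(E_jG),\qquad\hat\gamma_j=\frac{r_j}{\beta^{-1}+e_j},\qquad\hat G=\Big(\Sigma^{-1}+\sum_j\hat\gamma_jE_j\Big)^{-1}.
\]
Let $G_a$ denote $G$ with the row $a$ removed. All these resolvents have norm at most $\max_c\|\Sigma_c\|$. The resolvent identity and the Sherman--Morrison formula give
\[
\tr\big[E_k(\hat G-G)\big]=\sum_a\frac{a^TG_aE_k\hat G\,a}{\beta^{-1}+a^TG_aa}-\sum_j\hat\gamma_j\tr(E_jGE_k\hat G).
\]

Let $a$ be a row in group $j$, and let $M$ be a bounded matrix independent of $a$. Then $a^TMa=\tr(E_jM)/n+O(n^{-1/2})$ in $L^2$. Replacing $G_a$ by $G$ changes each normalized trace by $O(1/n)$, since $G_a-G$ has rank one. For the same reason, the Efron--Stein inequality gives $\tr(E_jG)/n$ variance $O(1/n)$. The right side above therefore has expectation $O(\sqrt n)$. It follows that every limit point of $\hat\gamma$ is a positive fixed point of the map
\[
\mathcal T_j(\gamma')=\frac{r_j}{\beta^{-1}+\Psi(\operatorname{diag}\gamma')_{jj}} .
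\]

By the choice of $r_j$, the vector $\gamma$ is one fixed point. The map $\mathcal T$ is monotone. For $t>1$ we have $\Psi(t\Gamma')\succeq\Psi(\Gamma')/t$, so $\mathcal T(t\gamma')<t\,\mathcal T(\gamma')$ in every coordinate. Suppose two positive fixed points had $t=\max_j\gamma''_j/\gamma'_j>1$. Then $\gamma''\le\mathcal T(t\gamma')<t\gamma'$, a contradiction. The positive fixed point is therefore unique.

Hence $\E\tr G/n\to\tr\Psi(\Gamma)$, and some deterministic kernel does at least as well as this average. The rate is at most $\sum_jr_j=\tr\Gamma\Psi(\Gamma)+\tr\Gamma/\beta$. Let $\beta\to\infty$ and use time-sharing. This attains the lower convex envelope at every $R>0$, since the envelope is continuous there. By convex duality, the envelope equals the right side of~\eqref{eq:si}.\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Renna16} F. Renna, L. Wang, X. Yuan, J. Yang, G. Reeves, R. Calderbank, L. Carin, and M. R. D. Rodrigues, ``Classification and reconstruction of high-dimensional signals from low-dimensional features in the presence of side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016; arXiv:1412.0614.
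\bibitem{Carson12} W. R. Carson, M. Chen, M. R. D. Rodrigues, R. Calderbank, and L. Carin, ``Communications-inspired projection design with application to compressive sensing,'' \emph{SIAM J. Imaging Sci.}, vol. 5, 2012.
\bibitem{Chen12} M. Chen, W. Carson, M. Rodrigues, R. Calderbank, and L. Carin, ``Communications inspired linear discriminant analysis,'' in \emph{Proc. ICML}, 2012.
\bibitem{Perez10} F. P\'erez-Cruz, M. R. D. Rodrigues, and S. Verd\'u, ``MIMO Gaussian channels with arbitrary inputs: Optimal precoding and power allocation,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{Renna14} F. Renna, R. Calderbank, L. Carin, and M. R. D. Rodrigues, ``Reconstruction of signals drawn from a Gaussian mixture via noisy compressive measurements,'' \emph{IEEE Trans. Signal Process.}, vol. 62, 2014.
\bibitem{Reboredo16} H. Reboredo, F. Renna, R. Calderbank, and M. R. D. Rodrigues, ``Bounds on the number of measurements for reliable compressive classification,'' \emph{IEEE Trans. Signal Process.}, vol. 64, 2016.
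\bibitem{Chen18} M.-Y. Chen, F. Renna, and M. R. D. Rodrigues, ``Compressive sensing with side information: How to optimally capture this extra information for GMM signals?'' \emph{IEEE Trans. Signal Process.}, vol. 66, 2018.
\bibitem{Wu12} Y. Wu and S. Verd\'u, ``Optimal phase transitions in compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{Reeves16} G. Reeves and H. D. Pfister, ``The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact,'' arXiv:1607.02524.
\bibitem{Li22} Y. Li, Z. Fan, S. Sen, and Y. Wu, ``Random linear estimation with rotationally-invariant designs: Asymptotics at high temperature,'' arXiv:2212.10624.
\bibitem{Gastpar06} M. Gastpar, P. L. Dragotti, and M. Vetterli, ``The distributed Karhunen--Lo\`eve transform,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{Haikin21} M. Haikin, M. Gavish, D. G. Mixon, and R. Zamir, ``Asymptotic frame theory for analog coding,'' \emph{Found. Trends Commun. Inf. Theory}, vol. 18, 2021.
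\bibitem{Tse99} D. N. C. Tse and S. V. Hanly, ``Linear multiuser receivers: Effective interference, effective bandwidth and user capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.
\bibitem{Viswanath99} P. Viswanath, V. Anantharam, and D. N. C. Tse, ``Optimal sequences, power control, and user capacity of synchronous CDMA systems with linear MMSE multiuser receivers,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.
\bibitem{Silverstein95} J. W. Silverstein and Z. D. Bai, ``On the empirical distribution of eigenvalues of a class of large dimensional random matrices,'' \emph{J. Multivariate Anal.}, vol. 54, 1995.
\bibitem{Yates95} R. D. Yates, ``A framework for uplink power control in cellular radio systems,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 13, 1995.
\bibitem{CTLi22} C. T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461.
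\bibitem{Kuhne22} L. K\"uhne and G. Yashfe, ``Representability of matroids by $c$-arrangements is undecidable,'' \emph{Israel J. Math.}, vol. 252, 2022.
\bibitem{Yashfe25} G. Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302.
\bibitem{Boche20} H. Boche, R. F. Schaefer, and H. V. Poor, ``Shannon meets Turing: Algorithmic computability of the capacities of finite state channels,'' \emph{Commun. Inf. Syst.}, vol. 20, 2020.
\bibitem{BCLV} L. Bowen, M. Chapman, A. Lubotzky, and T. Vidick, ``The Aldous--Lyons conjecture I: Subgroup tests,'' arXiv:2408.00110.
\bibitem{BCV} L. Bowen, M. Chapman, and T. Vidick, ``The Aldous--Lyons conjecture II: Undecidability,'' arXiv:2501.00173.
\bibitem{Ji20} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, ``$\mathsf{MIP}^*=\mathsf{RE}$,'' arXiv:2001.04383.
\bibitem{Lamperti58} J. Lamperti, ``On the isometries of certain function-spaces,'' \emph{Pacific J. Math.}, vol. 8, 1958.
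\bibitem{Abbe12} E. Abbe and L. Zheng, ``A coordinate system for Gaussian networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{Talagrand96} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol. 6, 1996.
\bibitem{Gross75} L. Gross, ``Logarithmic Sobolev inequalities,'' \emph{Amer. J. Math.}, vol. 97, 1975.
\bibitem{Janson97} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press, 1997.
\bibitem{Guo05} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{Polyanskiy16} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\end{thebibliography}

\end{document}
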